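# Beurling's sampling theorem on stratified groups is dimension-free exactly up to step three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ and Gröchenig proved that a separated $r$-dense subset of a stratified group $G$ is a sampling set for functions of bandwidth $\omega$ once $r\sqrt\omega$ is below a constant depending on $G$. We show that in step at most three the constant can be chosen absolute, with absolute frame bounds. In every step $s\ge4$ this is impossible: on free groups the optimal constant tends to zero as the rank grows. For arbitrary groups we prove a bound that is polynomial in the homogeneous dimension.

## 1. Introduction

Let $G$ be a stratified Lie group with Lie algebra $V_1\oplus\dots\oplus V_s$ and homogeneous dimension $Q$. Fix a basis $X_1,\dots,X_m$ of $V_1$, viewed as left-invariant vector fields, and put $L=-\sum X_j^2$. Write $|x|$ for the associated Carnot–Carathéodory distance from $x$ to the identity, and $B_r=\{|x|\le r\}$. The Paley–Wiener space is $E_\omega=\mathbf 1_{[0,\omega]}(L)L^2(G)$.

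A set $\Gamma\subset G$ is *$r$-dense* if $\Gamma B_r=G$, and *separated* if the distances between its points are bounded below. It is *sampling* for $E_\omega$ if $\sum_{\gamma\in\Gamma}|f(\gamma)|^2\asymp\|f\|_2^2$ on $E_\omega$. Define

$$\beta(G)=\sup\{b:\ \text{if } r\sqrt\omega<b,\text{ every separated $r$-dense set is sampling for }E_\omega\}.$$

The basis of $V_1$ is regarded as part of the data of $G$.

### Previous results

* Beurling [Be] proved that $\beta(\mathbb R^n)=\pi/2$ for every $n$. Adcock, Gataric and Hansen [AGH], refining work of Gröchenig, obtained dimension-free frame bounds on $\mathbb R^n$ for $r\sqrt\omega<\log2$.
* On stratified groups, Pesenson [Pe] proved uniqueness theorems. The main theorem of Führ and Gröchenig [FG, §5] gives $\beta(G)\ge\min(1,C_G^{-1})$. Their constant $C_G$ involves a Sobolev constant of $G$ and the sum of the norms on $E_1$ of all derivatives up to order $\dim G+1$.
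* Coulhon, Kerkyacharian and Petrushev [CKP, Theorem 4.2] proved a sampling theorem on doubling Dirichlet spaces. Its threshold depends on the doubling and heat kernel constants.

I know of no earlier dimension-free bound for $\beta$ on nonabelian groups, and of no bound polynomial in $Q$. The analogous uniformity question for Riesz transforms was recently studied by Mao, Wang and Zhang [MWZ], whose counterexamples have unbounded step.

### New results

Put $\operatorname{osc}_rf(x)=\sup_{|y|\le r}|f(xy)-f(x)|$.

**Theorem A.** There is an absolute constant $C_*$ with the following property. If $G$ has step at most $3$ and $\varepsilon:=C_*r\sqrt\omega<1$, then
$$\|\operatorname{osc}_rf\|_2\le\varepsilon\|f\|_2\qquad(f\in E_\omega).$$
For every countable set $\Gamma$ and every measurable partition of $G$ into sets $W_\gamma\subset\gamma B_r$, $\gamma\in\Gamma$,
$$(1-\varepsilon)^2\|f\|_2^2\le\sum_{\gamma\in\Gamma}|W_\gamma|\,|f(\gamma)|^2\le(1+\varepsilon)^2\|f\|_2^2\qquad(f\in E_\omega).$$
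In particular $\beta(G)\ge1/C_*$. In step at most $2$ one can take $C_*=9/5$.

Let $\mathbb F_{m,s}$ be the free nilpotent group of rank $m$ and step $s$.

**Theorem B.**

1. For every $s\ge4$, $\beta(\mathbb F_{m,s})\to0$ as $m\to\infty$.
2. For every $m\ge2$, $\beta(\mathbb F_{m,s})\to0$ as $s\to\infty$.
3. Beurling's constant already fails on the Heisenberg group: $\beta(\mathbb F_{2,2})\le2\sqrt\pi/3^{3/4}=1.555\ldots<\pi/2$.

Consequently, **the infimum of $\beta(G)$ over all groups of step $s$ is positive if and only if $s\le3$.**

**Theorem C.** There is an absolute constant $c>0$ such that every stratified group satisfies
$$\beta(G)\ge\frac{c}{Q\sqrt{\log 2Q}}.$$

The numerical constants and the rate in Theorem C are not claimed to be optimal.

## 2. Standard facts

Let $\nabla^kf=(X_{i_1}\cdots X_{i_k}f)_{i_1,\dots,i_k}$. Tensors carry the Hilbert–Schmidt norm. We use the following facts.

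**(F1)** Left-invariant differential operators are bounded from $E_1$ to $L^2$. Also $\|f\|_\infty\le C\sum_{j\le j_0}\|\nabla^jf\|_2$, with $C$ and $j_0$ depending on $G$. See [Fo] and [FG, §5].

**(F2)** If $H$ is a Schwartz function on $\mathbb R$, then $H(L)f=f*k$ with a Schwartz kernel $k$ [Hu].

**(F3)** The kernel of $\cos(t\sqrt L)$ is supported in $B_{|t|}$ [Me]. There is a constant $\mathcal K=\mathcal K(G)$ such that the kernel of $H(\sqrt L)$ has squared $L^2$ norm $\mathcal K\int_0^\infty|H(\lambda)|^2Q\lambda^{Q-1}d\lambda$ [Ch].

**(F4)** The heat kernel satisfies $\int|\nabla p_t|^2/p_t=Q/(2t)$ [BB, §2.2]. Hence $\|\nabla p_t\|_1\le\sqrt{Q/(2t)}$.

If $\Gamma$ is separated and $k$ decays rapidly, then $\sup_x\sum_\gamma|k(x^{-1}\gamma)|<\infty$. Cauchy–Schwarz gives
$$\sum_{\gamma\in\Gamma}|(h*k)(\gamma)|^2\le C_{\Gamma,k}\|h\|_2^2.\tag{1}$$
By (F2), the upper sampling inequality therefore holds for every separated set. By dilation, it suffices to prove Theorems A and C for $\omega=1$.

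## 3. Proof of Theorem A

In this section $G$ has step at most $3$, and all constants are absolute.

The ideal $V_2\oplus V_3$ is abelian. Use the coordinates $\exp(w)\exp(\sum x_jX_j)$ with $w\in V_2\oplus V_3$. In them $X_j=\partial_{x_j}+a_j(x)\cdot\partial_w$, where $a_j$ is a polynomial of degree at most $2$.

Take the Fourier transform in $w$, with dual variable $\eta$. Then $X_j$ becomes $D_j=\partial_j+i\,\eta\cdot a_j(x)$, and $[D_j,D_k]=iB_{jk}$. The matrix $B$ is real, antisymmetric and affine in $x$. Put
$$T^2=\sum_l|\partial_lB|^2,\qquad J_k=\sum_j\partial_jB_{jk},\qquad\tau=T+|J|.$$
These quantities depend only on $\eta$.

**Lemma 1.** Fix $\eta$. If $\psi\in L^2(\mathbb R^m)$, $\|\psi\|_2=1$ and $\sigma:=\|D\psi\|_2<\infty$, then
$$\tau\le C\sigma^3,\qquad\int|B||\psi|^2\le C\sigma^2.$$

*Proof.* By density assume $\psi\in C_c^\infty$. Put
$$\kappa=2\sigma^2+\sqrt{2\tau\sigma},\qquad b=(\kappa^2+|B|^2)^{1/2},\qquad\bar b=\int b|\psi|^2.$$
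Since $B$ is affine,
$$|\nabla b|\le\frac{T|B|}{b}\le T,\qquad\Delta b=\frac{T^2-|\nabla b|^2}{b}\ge\frac{T^2\kappa^2}{b^3}.$$

Let $\Omega=B/b$. Integration by parts and antisymmetry give
$$\sum_{j,k}\int\Omega_{jk}D_k\psi\,\overline{D_j\psi}=-\frac i2\int\frac{|B|^2}{b}|\psi|^2-\sum_{j,k}\int(\partial_j\Omega_{jk})D_k\psi\,\bar\psi .$$
Here $|\Omega|\le1$, and the vector $(\sum_j\partial_j\Omega_{jk})_k$ has norm at most $\tau/\kappa$. Since $b\le\kappa+|B|^2/b$, we obtain
$$\bar b\le\kappa+2\sigma^2+2\tau\sigma/\kappa\le2\kappa.$$

Every bounded smooth real vector field $Y$ satisfies $\int(\operatorname{div}Y)|\psi|^2\le2\|Y\|_\infty\sigma$. Taking $Y=\nabla b$ and using Jensen's inequality gives $T^2\kappa^2\bar b^{-3}\le2T\sigma$. Hence $T\le16\sigma\kappa$.

If $|J|>T$, take $Y=\Omega J/|J|$. Then $|Y|\le1$ and $\operatorname{div}Y\ge(|J|-T)/b$. Jensen's inequality gives $|J|-T\le2\sigma\bar b\le4\sigma\kappa$.

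In all cases $\tau\le36\sigma\kappa=72\sigma^3+36\sqrt{2\tau\sigma^3}$. Thus $\tau\le C\sigma^3$, and then $\bar b\le2\kappa\le C\sigma^2$. ∎

Multiplication by a bounded function of $\eta$ commutes with $L$, so it preserves $E_1$. Also $\|\nabla f\|_2\le\|f\|_2$ on $E_1$. Apply Lemma 1 to $\mathbf 1_{\{\tau>C\}}f$ and integrate in $\eta$. This shows that
$$\tau\le C\quad\text{on the $\eta$-support of every }f\in E_1.\tag{2}$$

**Lemma 2.** For $f\in E_1$ and $M\ge1$,
$$\|\nabla^Mf\|_2\le(C_2M^{5/6})^M\|f\|_2.$$
In step at most $2$, $\|\nabla^Mf\|_2^2\le(2M-1)!!\,\|f\|_2^2$.

*Proof.* We have $[L,D_k]=-2i\sum_jB_{jk}D_j-iJ_k$. Commute $L$ through a product of $k$ derivatives, and move each factor $B$ to the left. This produces $k$ terms containing $B$, $k$ terms containing $J$, and $\binom k2$ terms containing $\nabla B$. Therefore, pointwise,
$$|[L,\nabla^k]f|\le2k\|B\|_{\rm op}|\nabla^kf|+k^2\tau|\nabla^{k-1}f|.\tag{3}$$

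Fix $M$, put $b=(M^{4/3}+|B|^2)^{1/2}$, and define
$$N(k,l)=\sup\{\|b^{l/2}\nabla^kf\|_2:\ f\in E_1,\ \|f\|_2\le1\}.$$
These numbers are finite by (F1), since the $B_{jk}$ represent left-invariant operators. This finiteness also justifies, by cutoffs in $x$, the localization identity
$$\|\nabla(wh)\|_2^2=\operatorname{Re}\langle w^2Lh,h\rangle+\|h\nabla w\|_2^2,\qquad w=b^{l/2},\quad h=\nabla^kf.\tag{4}$$
For $l\le M$, (2) gives $|\nabla w|\le lTw/(2b)\le CM^{1/3}w$ on the relevant support. Note also that $L$ maps the unit ball of $E_1$ into itself.

Use $b\le M^{2/3}+|B|$, Lemma 1 for $wf$, and (4) with $k=0$. This gives $N(0,l+1)^2\le CM^{2/3}N(0,l)^2$. Hence $N(0,l)\le(C_1M^{1/3})^l$ for $l\le M$.

For $k+l<M$, (2), (3) and (4) give
$$N(k+1,l)^2\le C\big[M^{2/3}N(k,l)^2+kN(k,l+1)^2+k^2N(k-1,l)N(k,l)\big],$$
where the last term is absent for $k=0$. By induction on $k$,
$$N(k,l)\le(C_2M^{5/6})^k(C_1M^{1/3})^l\qquad(k+l\le M).$$
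Indeed, for $C_2\ge1$ the induction step only requires $C(M^{2/3}+C_1^2M^{5/3}+M^{7/6})\le C_2^2M^{5/3}$. This holds with an absolute $C_2$. Taking $k=M$ and $l=0$ proves the first claim.

In step at most $2$, $B$ is constant in $x$ and $\tau=0$. If $B\ne0$, choose orthonormal $v,v'\in\mathbb R^m$ with $[D_v,D_{v'}]=i\|B\|_{\rm op}$. Then
$$\|B\|_{\rm op}\|\psi\|_2^2\le2\|D_v\psi\|_2\|D_{v'}\psi\|_2\le\|D\psi\|_2^2.$$
As in (2), it follows that $\|B\|_{\rm op}\le1$ on the support of every $f\in E_1$. Now (3) and (4) with $w=1$ give $N(k+1,0)^2\le(2k+1)N(k,0)^2$. ∎

*Proof of Theorem A.* As in the Euclidean argument of [AGH], we use a Taylor expansion. Along a horizontal curve of unit speed, the derivative of $\nabla^kf$ has norm at most $|\nabla^{k+1}f|$. Iterating,
$$\operatorname{osc}_rf(x)\le\sum_{k=1}^{M-1}\frac{r^k}{k!}|\nabla^kf(x)|+\frac{r^M}{M!}\|\nabla^Mf\|_\infty.$$
The last term tends to zero as $M\to\infty$, by Lemma 2 and (F1) applied componentwise. Hence, if $2eC_2r\le1$,
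$$\|\operatorname{osc}_rf\|_2\le\sum_{k\ge1}\frac{r^k}{k!}\|\nabla^kf\|_2\le\sum_{k\ge1}(eC_2r)^k\|f\|_2\le2eC_2r\|f\|_2.$$
Take $C_*=2eC_2$.

In step at most $2$ the factor is instead $\epsilon(r)=\sum_{k\ge1}\sqrt{(2k-1)!!}\,r^k/k!$. At $r=5/9$ the first five terms sum to less than $0.988$, and the fifth is less than $0.014$. Each later term is less than a third of its predecessor. So $\epsilon(5/9)<1$, and by convexity $\epsilon(r)\le9r/5$ for $r\le5/9$.

Finally, $|f-\sum_\gamma f(\gamma)\mathbf 1_{W_\gamma}|\le\operatorname{osc}_rf$, which gives the frame bounds as in [FG, §3]. The bound on $\beta(G)$ follows from $|W_\gamma|\le|B_r|$ and (1). ∎

## 4. Obstructions from eigenfunctions

**Lemma 3.** Let $f\not\equiv0$ be a finite sum of bounded smooth eigenfunctions of $L$ with eigenvalues in $[0,\omega]$. If the zero set of $f$ is $r$-dense, then $\beta(G)\le r\sqrt\omega$.

*Proof.* Fix $\delta>0$ and let $\Gamma$ be a maximal $\delta$-separated subset of the zero set. It is $(r+\delta)$-dense. Choose $H\in C_c^\infty((-1,\omega+\delta))$ equal to $1$ on $[0,\omega]$, and let $k$ be the kernel of $H(L)$.

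By (F2), Schwartz multipliers act on tempered distributions. A multiplier vanishing at $\lambda$ has the factor $L-\lambda$, so it annihilates eigenfunctions with eigenvalue $\lambda$. Thus $H(L)f=H(\epsilon L)f$ for $0<\epsilon\le1$. Letting $\epsilon\to0$ gives $f*k=f$.

For $R\ge1$ put $w(x)=(1+|x|/R)^{-Q}$ and $f_R=(wf)*k\in E_{\omega+\delta}$. Since $|w(x)/w(xy^{-1})-1|\le(1+|y|)^Q/R$, we have
$$|f_R-wf|\le R^{-1}\,|wf|*\big((1+|\cdot|)^Q|k|\big).$$
Hence $\|f_R\|_2\ge(1-C/R)\|wf\|_2$, while (1) gives $\|f_R\|_{\ell^2(\Gamma)}\le CR^{-1}\|wf\|_2$. So $\Gamma$ is not sampling for $E_{\omega+\delta}$. Let $\delta\to0$. ∎

**Lemma 4.** Let $Y_1,\dots,Y_{m_0}$ be vector fields on $\mathbb R^a_x\times\mathbb R^b_y$, each of the form $\partial_{x_i}$ or $p(x)\partial_{y_j}$ with $p$ a real polynomial of degree less than $s$. Let $F\not\equiv0$ be a finite sum of bounded smooth eigenfunctions of $-\sum Y_i^2$ with eigenvalues in $[0,\omega]$. Suppose that the zero set of $F$ is $r$-dense for the control distance of the $Y_i$. Then $\beta(\mathbb F_{m,s})\le r\sqrt\omega$ for all $m\ge m_0$.

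*Proof.* Add zero fields so that there are $m$ of them. They generate a nilpotent Lie algebra of step at most $s$ consisting of complete fields. This integrates to a right action of $\mathbb F_{m,s}$.

Choose a point $o$ with $F(o)\ne0$. The map $g\mapsto o\cdot g$ intertwines $X_i$ with $Y_i$, and horizontal curves lift with the same controls. Apply Lemma 3 to $g\mapsto F(o\cdot g)$. ∎

*Proof of Theorem B(2).* Fix $r\in(0,1)$. Approximating a sum of narrow spikes, choose a real polynomial $p_1$ with $\int_{-1}^1p_1^4\le1/4$ and $p_1^2\ge1/r$ on an $r$-dense subset of $[-1,1]$. For large $k$, the polynomial $p=p_1^2+x^{2k}$ satisfies $\int_{-1}^1p^2\le1$, and $\{p\ge1/r\}$ is $r$-dense in $\mathbb R$.

Let $\phi$ be the ground state of $-\partial_x^2+p^2$. Testing with $\cos(\pi x/2)\mathbf 1_{[-1,1]}$ shows that its eigenvalue is less than $4$. For the fields $\partial_x$ and $p(x)\partial_y$, the eigenfunction $\phi(x)\cos y$ has a $3r$-dense zero set. By Lemma 4, $\beta(\mathbb F_{m,s})\le6r$ for $s>\deg p$. ∎

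*Proof of Theorem B(3).* Take $X=\partial_x-\frac y2\partial_t$, $Y=\partial_y+\frac x2\partial_t$ and $\zeta=x+iy$. Let $\sigma$ be the Weierstrass sigma function of the hexagonal lattice $\Lambda$ of covolume $2\pi$. Its quasi-periods are $\bar\ell/2$ for $\ell\in\Lambda$. Therefore
$$f=\sigma(\zeta)e^{-|\zeta|^2/4}e^{-it}$$
has periodic modulus and is bounded.

We have $(X+iY)f=0$ and $L=-(X-iY)(X+iY)+i\partial_t$, so $Lf=f$. The zero set is $\Lambda\times\mathbb R$. Planar segments lift to horizontal curves, so this set is $r$-dense, where $r=2\sqrt\pi/3^{3/4}$ is the covering radius of $\Lambda$. Apply Lemma 3. ∎

## 5. Step four: proof of Theorem B(1)

We construct a function made of two sums with distant centres, depending on a large dimension $n$. Near its centre, each sum can be given either sign by a short move, up to an error $e^{-cn}$. The other sum reaches this region through a narrow valley of a potential. There it can be given either sign and size $e^{-o(n)}$, which dominates the error.

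### 5.1 The valley

Let $P(q)=q_1q_2q_3$ on $\mathbb R^3$. The constants in the next lemma are absolute.

**Lemma 5.** There are $z_0>0$ and bounded functions $\lambda(z)$ and $\Phi(q,z)$, defined for $|z|\le z_0$ and $q\in\mathbb R^3$, such that
$$\big(-\Delta_q+(1+z)P^2\big)\Phi=\lambda(z)\Phi.$$
They are holomorphic in $z$ and smooth in $q$. For real $z$, $\Phi$ is real and $\lambda(z)>0$. The function $\phi=\Phi(\cdot,0)$ is positive, and
$$\phi(0,y,w)\ge e^{-CR^{8/3}}\qquad(R\ge1,\ |y|\le2R,\ |w|\le2R^2).\tag{5}$$

*Proof.* Following Simon [Si], use the operator inequalities
$$-\partial_1^2+P^2\ge|q_2q_3|,\qquad-\partial_2^2+|q_2q_3|\ge c|q_3|^{2/3}.$$
By symmetry, $2(-\Delta+P^2)\ge-\Delta+c|q|^{2/3}$. So $-\Delta+P^2$ has compact resolvent and a simple positive ground state $\phi$.

The operators $-\Delta+(1+z)P^2$ form a holomorphic family of type (B) [Ka, VII.4]. Let $\Phi(\cdot,z)$ be the Riesz projection of $\phi$ onto the perturbed ground state. It is holomorphic with values in $L^2$. Kato's inequality gives $\Delta|\Phi|\ge-C|\Phi|$, so the local estimate for subsolutions bounds $\Phi$ uniformly. Pointwise holomorphy follows by averaging over small balls and applying Vitali's theorem.

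If $|P|\le32/\varrho$ on a ball of radius $2\varrho\le2$, Harnack's inequality for $\phi$ holds on the concentric ball of radius $\varrho$, with an absolute constant. Along the segment from $0$ to $(0,0,w)$ we may take $\varrho=R^{-2/3}$. Along the segment from $(0,0,w)$ to $(0,y,w)$ we may take $\varrho=R^{-3/2}$. The resulting chain has $O(R^{8/3}+R^{5/2})$ balls, which proves (5). ∎

### 5.2 A band-limited function with a large complex quasi-eigenvalue

Fix an integer $K\ge2$, and let $n\to\infty$ through multiples of $K^2$. In the rest of this section, assertions hold for large $n$, and constants do not depend on $n$. Put
$$k=n/K^2,\qquad N=\lceil n/\sqrt{\log n}\rceil,\qquad\sqrt{2-iK}=\mu_1-i\mu_2\quad(\mu_1,\mu_2>0).$$
Note that $\mu_2\to\infty$ as $K\to\infty$. Define
$$a(\rho)=\Big(\frac{e\rho^2}{kn}\Big)^ke^{-\rho^2/n}=e^{n\chi(\rho/n)},\qquad\chi(x)=\frac{1+2\log(Kx)}{K^2}-x^2.$$
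The function $\chi$ is strictly concave, with maximum $0$ at $x=1/K$.

Choose a lattice $\Lambda\subset\mathbb R^n$ with minimum distance at least $20n$ that is maximal under inclusion. Its covering radius $\varrho$ is at most $30n$, by an argument of Rogers [Ro]. Indeed, some $y\in\frac13\Lambda$ has distance at least $2\varrho/3$ from $\Lambda$, and $\Lambda\cup(\Lambda\pm y)$ is a larger lattice.

For $t\in\mathbb R^n$ write $\rho=\rho(t)=\operatorname{dist}(t,\Lambda)$. For $v\ge0$ let $S_v=e^{-v\sqrt{1-\Delta}}$ on $\mathbb R^n$. By subordination,
$$S_v=\int e^{-s}e^{s\Delta}\,d\nu_v(s),\tag{6}$$
where $\nu_v$ is the probability measure on $[0,\infty)$ with Laplace transform $e^{-v\sqrt\lambda}$. In particular $S_v$ is a positivity-preserving contraction on $L^\infty$.

**Lemma 6.** There is a real $\Lambda$-periodic trigonometric polynomial $h=\sum_{|\xi|\le10}c_\xi e^{i\xi\cdot t}$, with $\sum|c_\xi|\le e^{3n}$, that has the following properties uniformly in $v\ge0$ and $t$.

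(a) $|S_v\Delta^lh|\le C^{l+1}(a(\rho)+e^{-cn})$ for $0\le l\le N$.

(b) For every $\delta>0$ there is $c>0$ such that
$$|S_vh-a(\rho)e^{-\mu_1v}\cos(\rho+\mu_2v)|\le\delta a(\rho)+e^{-cn}.$$

*Proof.* **Derivatives.** Put $g(t)=a(|t|)e^{i|t|}$, $x=|t|/n$, $\zeta=1-iK$ and
$$p(x)=i+\chi'(x)=i+\frac{2}{K^2x}-2x.$$
The function $g$ is of class $C^{2N}$ because $k>N$. The radial derivative of $U(x)g$ is $(U'/n+pU)g$. On radial functions, $\Delta=\partial_{|t|}^2+(1-1/n)x^{-1}\partial_{|t|}$.

It follows that $\Delta^lg=U_l(x)g$ for $l\le N$, where $U_l$ is a Laurent polynomial with exponents in $[-2l,2l]$. Each radial derivative multiplies the sum of the moduli of the coefficients by at most $6$. Thus
$$|\Delta^lg|\le42^l\max(x,1/x)^{2l}e^{n\chi(x)}.$$
Moreover, $U_1=p^2+p'/n+(1-1/n)p/x$ tends to $-\zeta$ as $x\to1/K$ and $n\to\infty$. The same computation applies to $a(|t|)$, with $\chi'$ in place of $p$, and there the limit is $0$.

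**Periodization.** Outside any fixed neighbourhood of $1/K$ we have $\chi\le-c$ and $|\log x|\le C|\chi(x)|$. Since $N=o(n)$, it follows that $|\Delta^lg|\le42^le^{n\chi(x)/2}$ there.

For $x\ge10$ we have $\chi(x)\le-x^2/2$. All lattice points except one nearest to $t$ lie at distance at least $10n$ from $t$. At most $(j+2)^n$ lattice points lie within distance $10n(j+1)$. So the total contribution of the non-nearest points to the periodization of $\Delta^lg$ is at most
$$42^l\sum_{j\ge1}(j+2)^ne^{-25nj^2}\le42^le^{-n}.$$

Let $\tilde g$ and $\tilde a$ be the $\Lambda$-periodizations of $g$ and $a(|\cdot|)$. We have shown that
$$|\tilde g-a(\rho)e^{i\rho}|\le e^{-n},\quad0\le\tilde a-a(\rho)\le e^{-n},\quad|\Delta^l\tilde g|\le C^{l+1}(\tilde a+e^{-cn}).\tag{7}$$
By shrinking the neighbourhood of $1/K$, we also find for every $\delta>0$ a constant $c>0$ with
$$|\Delta\tilde a|+|(\Delta+\zeta)\tilde g|\le\delta\tilde a+e^{-cn}.\tag{8}$$

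**The semigroup.** By (8) with $\delta=1/2$, there is $c_1>0$ such that $W=\tilde a+2e^{-c_1n}$ satisfies $\Delta W\le W/2$. Hence $e^{s\Delta}W\le e^{s/2}W$, and $S_vW\le W$ by (6). Together with (7), this gives (a) for $\operatorname{Re}\tilde g$.

Duhamel's formula reads
$$e^{s\Delta}\tilde g-e^{-s\zeta}\tilde g=\int_0^se^{-(s-s')\zeta}e^{s'\Delta}(\Delta+\zeta)\tilde g\,ds'.$$
By (8), its modulus is at most $se^{s/2}(\delta W+e^{-cn})$. Since $se^{-s/2}\le1$, (6) yields
$$|S_v\tilde g-e^{-v\sqrt{1+\zeta}}\tilde g|\le\delta W+e^{-cn}.$$
Taking real parts and decreasing $c$ gives (b) for $\operatorname{Re}\tilde g$.

**Frequency truncation.** The function
$$g_0=\operatorname{Re}g=\Big(\frac{e\,t\cdot t}{kn}\Big)^ke^{-t\cdot t/n}\cos\sqrt{t\cdot t}$$
is entire on $\mathbb C^n$. We have $(ew/(kn))^k\le2^ke^{w/(2n)}$ for $w\ge0$, and $|\operatorname{Im}\sqrt{(t+iy)\cdot(t+iy)}|\le|y|$. Therefore
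$$|g_0(t+iy)|\le2^k\exp\Big(|y|+\frac{3|y|^2}{2n}-\frac{|t|^2}{2n}\Big).$$
Shifting the contour to $y=-n\xi/4$ gives
$$|\hat g_0(\xi)|\le2^ne^{n/2}(2\pi n)^{n/2}e^{-n|\xi|^2/8}.$$

The Fourier coefficients of $\operatorname{Re}\tilde g$ are $c_\xi=\hat g_0(\xi)/\operatorname{covol}\Lambda$, with $\xi$ in the dual lattice. Poisson summation and the lattice count above give
$$\frac1{\operatorname{covol}\Lambda}\sum_\xi e^{-n|\xi|^2/16}=\Big(\frac{\pi n}4\Big)^{-n/2}\sum_{\ell\in\Lambda}e^{-4|\ell|^2/n}\le2\Big(\frac{\pi n}4\Big)^{-n/2}.$$
Hence $\sum_\xi|c_\xi|e^{n|\xi|^2/16}\le2(2\sqrt{8e})^n\le e^{3n}$.

Let $h$ be the part of the Fourier series with $|\xi|\le10$. For $l\le N$,
$$|\Delta^l(h-\operatorname{Re}\tilde g)|\le e^{3n}\sup_{|\xi|\ge10}|\xi|^{2l}e^{-n|\xi|^2/16}\le100^le^{-3n}.$$
So (a) and (b) pass from $\operatorname{Re}\tilde g$ to $h$. ∎

### 5.3 The building block

Put $z_n=n^{-1/10}$. For $0\le z\le2z_n$ define the real function
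$$F_z(q,v,t)=\sum_{|\xi|\le10}c_\xi\,\Phi(q,z|\xi|^2)\,e^{-v\sqrt{1+|\xi|^2}}\,e^{i\xi\cdot t}.$$

**Lemma 7.** (a) For every $\delta>0$ there is $c>0$ such that, uniformly in $z,q,v,t$,
$$|F_z(q,v,t)-\phi(q)a(\rho)e^{-\mu_1v}\cos(\rho+\mu_2v)|\le\delta a(\rho)+e^{-cn}.$$

(b) Fix $V>0$. Let $\mathcal Q_n\subset\mathbb R^3$ be sets of bounded cardinality on which $\phi\ge e^{-o(n)}$. Then one can choose $z\in[z_n,2z_n]$ so that
$$\max_t|F_z(q,v,t)|\ge e^{-o(n)}\quad\text{uniformly for }q\in\mathcal Q_n,\ 0\le v\le V.$$

*Proof.* Expand $\Phi(q,z)=\sum_l\Phi_l(q)z^l$, where $|\Phi_l|\le Cz_0^{-l}$. Then $F_z$ differs from the polynomial
$$\Pi_{q,v,t}(z)=\sum_{l<N}\Phi_l(q)z^l\,S_v(-\Delta)^lh(t)$$
by at most $Ce^{3n}(200z_n/z_0)^N\le e^{-n}$. By Lemma 6(a), the terms with $l\ge1$ contribute $O(z_n)(a(\rho)+e^{-cn})$. Applying Lemma 6(b) to the term $l=0$ proves (a).

For (b), choose $t_0$ with $|t_0|\in[n/K,n/K+2\pi]$ and $\cos(|t_0|+\mu_2V)=1$. Then $a(|t_0|)\to1$, so Lemma 6(b) gives $S_Vh(t_0)\ge\frac12e^{-\mu_1V}$.

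Consider $\Pi=\prod_{q\in\mathcal Q_n}\Pi_{q,V,t_0}$. It has degree $o(n)$, and $\Pi(0)\ge e^{-o(n)}$. Chebyshev's extremal inequality gives
$$|\Pi(0)|\le6^{\deg\Pi}\max_{[z_n,2z_n]}|\Pi|.$$
Choose $z$ attaining the maximum. Every factor of $\Pi(z)$ is bounded by a constant, by (a). Hence every factor has modulus at least $e^{-o(n)}$.

This proves (b) for $v=V$. The case $v<V$ follows because $F_z(q,V,\cdot)=S_{V-v}F_z(q,v,\cdot)$ and $S_{V-v}$ is a contraction on $L^\infty$. ∎

### 5.4 The counterexample

Fix $r\in(0,1)$. Choose $K$ with $\mu_2r^2\ge4\pi$, and put $V=(1+1/r)^2/2$. Choose an integer $I$ so large that, with $J=2I+1$,
$$Ir^3/8\ge\sqrt{2J}/r.\tag{9}$$
These parameters are independent of $n$. Put $R=n^{0.36}$, so that
$$R^{8/3}=o(n),\qquad n=o(\sqrt{z_n}\,R^3).\tag{10}$$

Let $q_*=(0,R,R^2)$. For $|j|\le I$, let $O_j$ be the rotation about the second axis that takes $(jr,0,R^2)$ to the positive third axis. Then $O_j=\mathrm{Id}+O(R^{-2})$. Define the points
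$$p_{ijl}=\big(jr(1+lr/R^2),\ R+ir,\ R^2+lr\big),\qquad|i|,|j|,|l|\le I.$$

Each $O_jp_{ijl}$ has the form $(0,y,w)$ with $|y|\le2R$ and $|w|\le2R^2$. By (5) and (10), Lemma 7(b) applies to the set of these points. Fix the resulting $z$.

Also $q_*-p_{ijl}=-(jr,ir,lr)+o(1)$. So every $q$ with $|q|\le Ir$ lies within distance $r$ of some point $q_*-p_{ijl}$.

Let $\alpha$ range over $\{0,1\}\times\{-I,\dots,I\}$, and put
$$T_{0,j}q=O_jq,\qquad T_{1,j}q=O_j(q_*-q),\qquad P_\alpha=P\circ T_\alpha.$$
Take variables $q\in\mathbb R^3$, $u,\theta,\theta_\alpha\in\mathbb R$ and $t_\alpha\in\mathbb R^n$. Use all the vector fields
$$\partial_{q_i},\quad\partial_u,\quad u\,\partial_\theta,\quad P_\alpha\,\partial_{\theta_\alpha},\quad\partial_{t_{\alpha,i}},\quad u\,\partial_{t_{\alpha,i}},\quad\sqrt z\,P_\alpha\,\partial_{t_{\alpha,i}}.$$
Their coefficients are polynomials in $(q,u)$ of degree at most $3$. Define
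$$F=(\Sigma_0+\Sigma_1)\cos\theta,\qquad\Sigma_\iota=\sum_{|j|\le I}\cos\theta_{\iota,j}\;F_z(T_{\iota,j}q,\,u^2/2,\,t_{\iota,j}).$$

On the summand of $F$ with index $\alpha$ and frequency $\xi$, minus the sum of the squares of the fields acts as
$$\big[-\Delta_q+(1+z|\xi|^2)P_\alpha^2\big]+\big[-\partial_u^2+(1+|\xi|^2)u^2\big]+|\xi|^2.$$
So this summand is a bounded eigenfunction with eigenvalue
$$\lambda(z|\xi|^2)+\sqrt{1+|\xi|^2}+|\xi|^2\in[0,\omega_0],$$
where $\omega_0$ is an absolute constant.

**Claim.** For large $n$, $F\not\equiv0$ and the zero set of $F$ is $6r$-dense.

Given the claim, Lemma 4 yields $\beta(\mathbb F_{m,s})\le6r\sqrt{\omega_0}$ for all $s\ge4$ and all large $m$. Since $r$ is arbitrary, Theorem B(1) follows.

*Proof of the claim.* The *cost* of a move is its horizontal length. The polynomials $P_\alpha$ vanish on at most $6J$ planes. By a volume comparison there is $\vartheta=\vartheta(r,J)>0$ such that every ball of radius $r/2$ in $\mathbb R^3$ contains a point at distance at least $\vartheta$ from all these planes. Call such a point *regular*. At a regular point, each coordinate of each $T_\alpha q$ has modulus at least $\vartheta$. In particular,
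$$|P_\alpha(q)|\ge\vartheta^2|T_\alpha q|/2.\tag{11}$$

Start at an arbitrary point. The reflection $q\mapsto q_*-q$ exchanges the roles of the two sums, so assume $|q|\le|q_*-q|$.

**Case 1: $|u|\ge1/r$.** Move $\theta$ to a zero of the cosine. This costs at most $\pi r/2$.

**Case 2: $|q|\ge Ir$.** Increase the modulus of each coordinate of $q$ by $r$. Then move by at most $r/2$ to a regular point $q'$. We have $|P(q')|\ge Ir^3/7$.

If $|q|\le\log n$, then $P_{0,j}(q')=P(q')+o(1)$. If $|q|>\log n$, then $|P_{0,j}(q')|\to\infty$ by (11). In both cases $|P_{1,j}(q')|\to\infty$, again by (11).

By (9), $|P_\alpha(q')|\ge\sqrt{2J}/r$ for all $\alpha$. Move all $2J$ variables $\theta_\alpha$ simultaneously to zeros of the cosine, at cost at most $\pi r/2$. We reach a zero of $F$ at total cost less than $4r$.

**Case 3: $|u|<1/r$ and $|q|<Ir$.** We reach a point with $\Sigma_0+\Sigma_1>0$ in three moves.

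*First move.* At cost at most $r$, move $q$ to a point $q'=q_*-p_{ij_0l}$.

*Second move: making $\Sigma_0\ge-e^{-cn}$.* Put $\eta=r/\sqrt J$ and $\kappa=(1-\cos\eta)/2$. For all real $b$ and $x$,
$$\max_{|s|\le\eta}b\cos(x+s)\ge(1-\kappa)b\cos x+\kappa|b|.\tag{12}$$
To check this, reduce to $b=1$ and $0\le x\le\pi$. For $x\le\eta$ the left side is $1$. For $x\ge\eta$ use $\cos(x-\eta)-\cos x\ge1-\cos\eta$.

Let $\delta\in(0,1)$ be a small constant, fixed below. Since $\chi'(1/K)=0$, there is $\delta'\in(0,1/(2K))$ such that
$$|a(\rho+s)/a(\rho)-1|\le\delta\qquad\text{for }|\rho/n-1/K|\le\delta',\ |s|\le1.$$
Write $\rho_j=\rho(t_{0,j})$, and call $j$ *active* if $|\rho_j/n-1/K|\le\delta'$. By Lemma 7(a), the inactive terms of $\Sigma_0$ are $O(e^{-cn})$ for every value of $u$. For active $j$ put
$$b_j=\cos\theta_{0,j}\,\phi(O_jq')\,a(\rho_j).$$

As $|u|$ increases by $r$, the quantity $v=u^2/2$ stays below $V$, and $\mu_2v$ increases by at least $2\pi$. So at cost at most $r$ we can arrange
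$$\sum_{j\text{ active}}b_j\cos(\rho_j+\mu_2v)\ge0.$$
Next move each active $t_{0,j}$ radially relative to its nearest lattice point, changing $\rho_j$ by a maximizer $s$ in (12). Done simultaneously, this costs at most $\sqrt J\eta=r$. Lemma 7(a) and (12) now give
$$\Sigma_0\ge(\kappa e^{-\mu_1V}-C\delta)\sum_{j\text{ active}}|b_j|-O(e^{-cn}).$$
Here $C$ depends only on the minimum of $\phi$ on $\{|q|\le(I+1)r\}$. Fix $\delta$ so that the bracket is positive. After decreasing $c$, we have $\Sigma_0\ge-e^{-cn}$.

*Third move: making $\Sigma_1\ge e^{-o(n)}$.* Move $q'$ by at most $r/2$ to a regular point $q''$. The three coordinates of $T_{1,j}q''$ have moduli at least $\vartheta$, $R/2$ and $R^2/2$. So $|P_{1,j}(q'')|\ge\vartheta R^3/4$ for every $j$.

At $q''$ we can therefore give all $\theta_{1,j}$ arbitrary values modulo $2\pi$, and all $t_{1,j}$ arbitrary values modulo $\Lambda$. Since $\Lambda$ has covering radius at most $30n$, the cost is $O(n/(\sqrt z\,R^3))$. This is $o(1)$ by (10). Then return to $q'$. This excursion leaves $u$ and $\Sigma_0$ unchanged.

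Choose $\cos\theta_{1,j}=0$ for $j\ne j_0$. Since $T_{1,j_0}q'=O_{j_0}p_{ij_0l}$, Lemma 7(b) lets us choose $t_{1,j_0}$ and $\theta_{1,j_0}$ so that $\Sigma_1\ge e^{-o(n)}$.

Thus $\Sigma_0+\Sigma_1>0$ for large $n$, at total cost at most $6r$. The same argument with all signs reversed reaches a point where $\Sigma_0+\Sigma_1<0$. By continuity, one of the two paths contains a zero of $F$. The argument also shows that $F\not\equiv0$. ∎

## 6. Proof of Theorem C

Constants denoted $C$ in this section are absolute.

**Lemma 8.** There is a vector-valued Schwartz kernel $k$ such that $\nabla f=f*k$ for all $f\in E_1$ and $\|k\|_1\le CQ\sqrt{\log2Q}$.

*Proof.* **A crude multiplier bound.** Let $\psi$ be the kernel of $\mathbf 1_{[0,1]}(L)$. It is real and symmetric, belongs to $E_1$, and satisfies
$$\|\psi\|_2^2=\mathcal K,\qquad\psi(y)=\int\psi(x)\psi(xy)\,dx.$$
Since $\|\psi(\cdot\,y)-\psi\|_2\le|y|\,\|\psi\|_2$, we have $\psi\ge\mathcal K/2$ on $B_{1/2}$. Hence $\mathcal K|B_{1/2}|\le4$.

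Let $\kappa$ be the kernel of $(\sin\sqrt L/\sqrt L)^Q$. By (F3), it is supported in $B_Q$ and $\|\kappa\|_2^2\le2\mathcal K$. By (F3) and Cauchy–Schwarz,
$$\|\cos(s\sqrt L)\kappa\|_1\le\sqrt8\,(2Q+2|s|)^{Q/2}.\tag{13}$$

Fix an even cutoff $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\varphi^{(i)}|\le C^{i+1}(i!)^2$ for all $i$. By Cauchy's estimates on $|\lambda|\le3$, the function $\varphi(\lambda)\lambda^{2j}(\lambda/\sin\lambda)^Q$ and its derivatives up to order $Q+2$ are bounded by $9^j(2Q)^{CQ}$. Fourier inversion and (13) show that the kernel $k_j$ of $\varphi(\sqrt L)L^j$ satisfies
$$\|k_j\|_1\le9^j(2Q)^{C_0Q},$$
with $C_0$ absolute.

**Extrapolation.** Put $D=\lceil C_0Q\log2Q\rceil$, $S=D/100$ and $t=1/(100D)$. For polynomials $p$ of degree at most $D$, Chebyshev's extremal inequality gives
$$|p(-t)|\le e^{2D\sqrt{t/S}}\max_{[0,S]}|p|=e^2\max_{[0,S]}|p|.$$
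By Hahn–Banach, there is a signed measure $\nu$ on $[0,S]$ with $\|\nu\|\le e^2$ and $\int p\,d\nu=p(-t)$ for all such $p$. Thus
$$e^{t\lambda}=\int e^{-s\lambda}\,d\nu(s)+\sum_{j>D}b_j\lambda^j,\qquad|b_j|\le\frac{9S^j}{j!}\le9\Big(\frac e{100}\Big)^j.$$

The kernel $k_{\rm rem}=\sum_{j>D}b_jk_j$ is Schwartz by (F2). Since $9e/100<1/4$,
$$\|k_{\rm rem}\|_1\le C4^{-D}(2Q)^{C_0Q}\le C.$$
For $f\in E_1$ write $f=e^{-tL}e^{tL}f$. Then $\nabla f=f*k$, where
$$k=\int\nabla p_{s+t}\,d\nu(s)+k_{\rm rem}*\nabla p_t.$$
By (F4), $\|k\|_1\le C\sqrt{Q/t}\le CQ\sqrt{\log2Q}$. ∎

*Proof of Theorem C.* Let $\Gamma$ be separated and $r$-dense, with $r\|k\|_1<1$. Put $w(y)=(1+\epsilon|y|)^{-Q}$. Choose $\epsilon>0$ so small that
$$\vartheta:=r(1+\epsilon r)^Q\|k/w\|_1<1.$$

For $f\in E_1$ consider the Peetre maximal function $M(x)=\sup_y|f(y)|w(x^{-1}y)$, which is finite. Lemma 8 and the triangle inequality give
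$$|\nabla f(y)|\,w(x^{-1}y)\le\|k/w\|_1M(x).$$
Join each $y$ to a point of $\Gamma$ by a horizontal curve of length at most $r$, and integrate along it. This gives
$$M(x)\le(1+\epsilon r)^Q\sup_{\gamma\in\Gamma}|f(\gamma)|w(x^{-1}\gamma)+\vartheta M(x).$$
Therefore
$$|f(x)|^2\le\frac{(1+\epsilon r)^{2Q}}{(1-\vartheta)^2}\sum_{\gamma\in\Gamma}|f(\gamma)|^2w(x^{-1}\gamma)^2.$$
Since $w\in L^2(G)$, integration in $x$ gives the lower sampling inequality. The upper one follows from (1). Hence $\beta(G)\ge1/\|k\|_1$, and Lemma 8 completes the proof. ∎
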